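\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\gr}[1]{\mathbf{#1}}
\newcommand{\imd}{\preccurlyeq}
\newcommand{\smd}{\succcurlyeq}
\newcommand{\f}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\el}{\mathbb L}
\newcommand{\Id}{\mathrm I}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

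\title{Orthomartingale approximation via a telescoping series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random fields, orthomartingales, Maxwell and Woodroofe condition, maximal inequality.}
\subjclass[2020]{60F17; 60G10; 60G48; 60G60.}

\begin{document}

\begin{abstract}
We give a short proof of Giraudo's theorem that a stationary random field, adapted or not, has an orthomartingale approximation under the Maxwell and Woodroofe condition. A telescoping identity expands the function into a series whose terms have an orthomartingale-coboundary decomposition for powers of the action. This gives the approximation and a maximal inequality at the same time. The orthomartingale-coboundary criterion and the sufficient condition for approximation from the same paper follow from the same lemmas.
\end{abstract}

\maketitle

\section{Introduction and notations}

We fix a probability space $(\Omega,\f,\mu)$ and commuting, invertible, bi-measurable and measure preserving maps $T_1,\dots,T_d$ of $\Omega$. No ergodicity is assumed.

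\begin{itemize}
\item The norm of $\el^p$ is $\norm{\cdot}_p$, and $\norm{\cdot}=\norm{\cdot}_2$. The letter $C$ stands for constants which depend only on $d$.
\item We put $[d]=\{1,\dots,d\}$ and $\D=\{1,2,4,8,\dots\}$. The indicator vector of $J\subset[d]$ is $\gr 1_J$, and $\gr 1=\gr 1_{[d]}$.
\item On $\Z^d$, the order $\imd$, the minimum $\wedge$ and the product are taken coordinate by coordinate, and $\abs{\gr n}=n_1\cdots n_d$.
\item We write $T^{\gr i}=T_1^{i_1}\cdots T_d^{i_d}$, $U^{\gr i}f=f\circ T^{\gr i}$, $U_qf=f\circ T_q$ and $\nabla_J=\prod_{q\in J}(\Id-U_q)$. An empty product of operators is $\Id$.
\item The partial sums and their maxima are
\[
S_{\gr n}(f)=\sum_{\gr 0\imd\gr i\imd\gr n-\gr 1}U^{\gr i}f,\qquad
M_{\gr N}(f)=\max_{\gr 1\imd\gr n\imd\gr N}\abs{S_{\gr n}(f)}.
\]
\item We use two seminorms with values in $[0,+\infty]$:
\[
\norm{f}_*=\sup_{\gr N\smd\gr 1}\frac{\norm{M_{\gr N}(f)}}{\abs{\gr N}^{1/2}},\qquad
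\norm{f}_+=\limsup_{\min_qN_q\to+\infty}\frac{\norm{M_{\gr N}(f)}}{\abs{\gr N}^{1/2}}.
\]
They are invariant under each $U^{\gr i}$, and $\norm f_*$ dominates both $\norm f$ and $\norm f_+$.
\end{itemize}

\subsection{The invariance principle}

The invariance principle for $f$ is the convergence in law in $C([0,1]^d)$, as $\min_qN_q\to+\infty$, of the multilinear interpolation of $\gr t\mapsto\abs{\gr N}^{-1/2}S_{\gr N\cdot\gr t}(f)$. For $d=1$, the condition of Maxwell and Woodroofe \cite{MW} was shown to imply it by Peligrad and Utev \cite{PU}, and by Voln\'y \cite{V07} for nonadapted functions. For random fields, projective conditions were given by Wang and Woodroofe \cite{WW} and by Voln\'y and Wang \cite{VW}; see \cite{CDM} for recent criteria in $\el^1$. Under the multidimensional Maxwell and Woodroofe condition, Peligrad and Zhang \cite{PZ} obtained the central limit theorem and Giraudo \cite{G18} the invariance principle.

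\subsection{Orthomartingales}

Let $\f_{\gr 0}\subset\f$ be a $\sigma$-algebra with $T_q\f_{\gr 0}\subset\f_{\gr 0}$ for all $q$, and let $\f_{\gr i}=T^{-\gr i}\f_{\gr 0}$. We assume throughout that this filtration is \emph{completely commuting}:
\begin{equation}\label{eq:commuting}
\E\bigl[\E[Y\mid\f_{\gr i}]\mid\f_{\gr j}\bigr]=\E[Y\mid\f_{\gr i\wedge\gr j}],\qquad Y\in\el^1,\quad \gr i,\gr j\in\Z^d.
\end{equation}
For $J\subset[d]$, we set $\f_{\infty\gr 1_J}=\bigvee_{a\geq0}\f_{a\gr 1_J}$.

\begin{Definition}
An \emph{orthomartingale difference} is an integrable $\f_{\gr 0}$-measurable function $m$ with $\E[m\mid T_q\f_{\gr 0}]=0$ for every $q\in[d]$.
\end{Definition}

The only martingale inequalities we need are the following classical ones, for $p\in\{2,4\}$. Doob's inequality states that $\norm{\max_{j\leq n}Z_j}_p\leq2\norm{Z_n}_p$ for a nonnegative submartingale $(Z_j)$. Burkholder's inequality \cite{Bu} gives $\lVert\sum_{j\leq n}X_j\rVert_p^2\leq c_p\sum_{j\leq n}\norm{X_j}_p^2$ for martingale differences $(X_j)$.

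\subsection{Orthomartingale approximation}

\begin{Definition}
We denote by $\A$ the vector space of those $f\in\el^2$ for which $\norm{f-m}_+=0$ for some orthomartingale difference $m\in\el^2$. Such an $f$ is said to have an \emph{orthomartingale approximation}.
\end{Definition}

If some $T_q$ is ergodic, square integrable orthomartingale differences satisfy the invariance principle, and the limit is a multiple of the Brownian sheet \cite{V15,CDV}. The same then holds for every $f\in\A$.

Giraudo \cite{G18} proved that the Maxwell and Woodroofe condition implies $f\in\A$ (Theorem~\ref{thm:MW} below). The core of that proof is a maximal inequality, obtained from the one-dimensional inequalities of \cite{PU,V07} by a double induction, on the dimension and on a dyadic exponent. The inequality is then used to check a criterion modelled on that of Gordin and Peligrad \cite{GP}. For adapted functions, a second route to the inequality is given in \cite{G20}, where a pointwise chaining bound of Cuny \cite[Proposition~4.1]{Cu} is extended to fields. These two papers are the closest to the present one, since they already bound partial sums by martingale and coboundary terms for dyadic powers of the maps.

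Here we decompose the function rather than its partial sums. Suppose that $d=1$ and that $f$ is adapted. Let $Pg=\E[Ug\mid\f_0]$ and $V_n=\Id+P+\dots+P^{n-1}$. If $V_nf/n\to0$, then
\begin{equation}\label{eq:idea}
f=\sum_{n\in\D}\Bigl(\frac{V_nf}{n}-\frac{V_{2n}f}{2n}\Bigr)=\sum_{n\in\D}\frac1{2n}(\Id-P^n)V_nf.
\end{equation}
By Gordin's decomposition \cite{Go69}, $(\Id-P^n)g$ is a martingale difference plus a coboundary, both for $T$ and for $T^n$. The first fact puts it in $\A$. The second gives $\norm{(\Id-P^n)g}_*\leq C\sqrt n\norm g$, once the indices are sorted modulo $n$. So the terms of \eqref{eq:idea} have seminorm at most $Cn^{-1/2}\norm{V_nf}$, and summability of these bounds is the Maxwell and Woodroofe condition.

In dimension $d$ we multiply $d$ copies of \eqref{eq:idea}, and a suitable choice of $P$ covers nonadapted functions with no case distinction. There is no chaining and no dyadic induction, and the one-dimensional theorem is not used.

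The other ingredients are known. The product form of Gordin's decomposition goes back to \cite{Go09,EG,G18}, and the two summands of the operator $P_q$ below appear in \cite{V07,G18}. The Cauchy sequence argument of Lemma~\ref{lem:closed} is that of \cite{GP,G18}. Subadditivity is used as in \cite{PU} to pass to dyadic indices. Telescoping along dyadic scales is a standard device of real interpolation \cite{BL}. All the facts we need from these sources are proved below.

The statements are in Section~\ref{sec:results} and the proofs in Section~\ref{sec:proofs}. The proof of Theorem~\ref{thm:MW} uses only Subsection~\ref{sub:lemmas} and the first half of Subsection~\ref{sub:MW}.

\section{Main results}\label{sec:results}

The results of this section are those of \cite{G18}, to which we refer with the numbering of the arXiv version.

\subsection{Orthomartingale-coboundary decomposition}

\begin{Definition}[\cite{G18}]\label{def:PE}
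For $E\subset[d]$, $\gr i\smd\gr 0$ and $f\in\el^1$, let $\varepsilon(E)=\gr 1-2\cdot\gr 1_E$ and
\[
P_E^{\gr i}f=\sum_{J\subset E}(-1)^{\abs E-\abs J}\,\E\bigl[U^{\gr i\cdot\varepsilon(E)}f\mid\f_{\infty\gr 1_J}\bigr],
\]
where no conditional expectation is taken in the term $J=[d]$.
\end{Definition}

For $f\in\el^2$ and $\gr n\smd\gr 1$, we put
\[
v_{\gr n}(f)=\Bigl(\sum_{E\subset[d]}\Bigl\lVert\sum_{\gr 0\imd\gr i\imd\gr n-\gr 1}P_E^{\gr i}f\Bigr\rVert^2\Bigr)^{1/2}.
\]
If $f$ is $\f_{\gr 0}$-measurable, this is $\norm{\E[S_{\gr n}(f)\mid\f_{\gr 0}]}$.

Let $\mathcal G_q=\f_{\infty\gr 1_{[d]\setminus\{q\}}}$ be the past in direction $q$. We denote by $\M_J$ the space of those $u\in\el^2$ which are martingale differences in every direction $q\notin J$, meaning that $u$ is $\mathcal G_q$-measurable and $\E[u\mid T_q\mathcal G_q]=0$.

\begin{Theorem}[{\cite[Theorem~2.2]{G18}}]\label{thm:decomposition}
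A function $f\in\el^2$ satisfies $\sup_{\gr n}v_{\gr n}(f)<+\infty$ if and only if $f=\sum_{J\subset[d]}\nabla_Jm_J$ with $m_J\in\M_J$ for every $J$.
\end{Theorem}

\begin{Remark}
The conditions on $m_J$ printed in \cite{G18} do not force $m_\emptyset$ to be a martingale difference. We have stated the intended ones, which agree with Remark~2.3 there.
\end{Remark}

\subsection{A sufficient condition for orthomartingale approximation}

The blocking operator of \cite{G18} is
\[
B_k(f)=\frac1{k^d}\sum_{\gr 1\imd\gr i\imd k\gr 1}\ \sum_{E\subset[d]}\ \prod_{q=1}^d\bigl(\Id-P_E^{i_q\gr 1_{\{q\}}}\bigr)P_E^{\gr 0}f,\qquad k\geq1.
\]

\begin{Theorem}[{\cite[Theorem~2.7]{G18}}]\label{thm:sufficient}
Let $f\in\el^2$. If $\norm{B_k(f)-f}_+\to0$, then $f\in\A$. This is the case when, for all $E\subset[d]$ and all nonempty $J\subset[d]$,
\begin{equation}\label{eq:easier}
\lim_{k\to+\infty}k^{-\abs J}\Bigl\lVert\sum_{\gr 1_J\imd\gr j\imd k\gr 1_J}P_E^{\gr j}f\Bigr\rVert_+=0.
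\end{equation}
\end{Theorem}

\begin{Remark}
In \cite{G18}, the assumption $f\in\el^2$ appears in the proof but not in the statement. It cannot be dropped: see Remark~\ref{rem:L2}.
\end{Remark}

\subsection{Applications: projective conditions}

\subsubsection{Hannan's condition}

Let $\pi_{\gr j}$ be the orthogonal projection of $\el^2$ onto $U^{\gr j}\M_\emptyset$. We state the theorem of Voln\'y and Wang, which is recovered in \cite{G18}, with the regularity assumption in the form $f=\sum_{\gr j}\pi_{\gr j}f$.

\begin{Theorem}[\cite{VW}]\label{thm:Hannan}
If $f=\sum_{\gr j\in\Z^d}\pi_{\gr j}f$ in $\el^2$ and $\sum_{\gr j\in\Z^d}\norm{\pi_{\gr j}f}<+\infty$, then $f\in\A$.
\end{Theorem}

\subsubsection{Maxwell and Woodroofe condition}

The next theorem is our main object.

\begin{Theorem}[{\cite[Theorem~2.12]{G18}}]\label{thm:MW}
Suppose that $f\in\el^2$ satisfies
\begin{equation}\label{eq:MW}
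\sum_{\gr n\smd\gr 1}\abs{\gr n}^{-3/2}\Bigl\lVert\sum_{\gr 0\imd\gr i\imd\gr n-\gr 1}P_E^{\gr i}f\Bigr\rVert<+\infty\qquad\text{for every }E\subset[d].
\end{equation}
Then $f\in\A$. Moreover, $\norm f_*\leq C\sum_{\gr n\smd\gr 1}\abs{\gr n}^{-3/2}v_{\gr n}(f)$.
\end{Theorem}

The maximal inequality with finitely many scales is no longer needed for this theorem, but it comes out of the same computation.

\begin{Proposition}[{\cite[Proposition~2.19]{G18}}]\label{prop:max}
For $f\in\el^2$ and $\gr N\in\D^d$,
\[
\frac{\norm{M_{\gr N}(f)}}{\abs{\gr N}^{1/2}}
\leq C\sum_{\gr n\in\D^d,\ \gr n\imd\gr N}\frac{v_{\gr n}(f)}{\abs{\gr n}^{1/2}}
\leq4^dC\sum_{\gr 1\imd\gr n\imd\gr N}\frac{v_{\gr n}(f)}{\abs{\gr n}^{3/2}}.
\]
\end{Proposition}

\begin{Remark}
In \cite{G18} this is stated for $f$ in the range of one $P_E^{\gr 0}$, in which case $v_{\gr n}(f)$ has a single nonzero term. The upper limit $\gr 2^{\gr i}$ printed there should be read as $\gr 2^{\gr i}-\gr 1$, as the case $d=N=1$, $\f_0=\f$, $Uf=-f$ shows.
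\end{Remark}

\section{Proofs}\label{sec:proofs}

\subsection{Common tools}\label{sub:lemmas}

\subsubsection{Contractions}

Let $\E_q=\E[\,\cdot\mid\mathcal G_q]$ and $\E_{q,l}=U_q^l\E_qU_q^{-l}=\E[\,\cdot\mid T_q^{-l}\mathcal G_q]$. Taking $\gr i=a\gr 1_I$ and $\gr j=a\gr 1_J$ in \eqref{eq:commuting} and letting $a\to+\infty$, we see that the $\E_q$ commute and that
\begin{equation}\label{eq:product}
\prod_{q\notin J}\E_q=\E[\,\cdot\mid\f_{\infty\gr 1_J}],\qquad J\subsetneq[d].
\end{equation}
Moreover, $T_q\mathcal G_q\subset\mathcal G_q$, and $T_r\mathcal G_q=\mathcal G_q$ for $r\neq q$. Thus
\begin{equation}\label{eq:H}
\E_{q,l}\E_{q,l'}=\E_{q,l\wedge l'},\qquad\text{and }U_q,\E_q\text{ commute with }U_r,\E_r\text{ for }r\neq q.
\end{equation}

Let $\pi^{(q)}=\E_q-\E_{q,-1}$, so that $\M_J=\{u\in\el^2:\pi^{(q)}u=u\text{ for all }q\notin J\}$. By \eqref{eq:product} with $J=\emptyset$ and its conjugates by the $U_q^{-1}$, the space $\M_\emptyset$ consists of the square integrable orthomartingale differences.

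We attach a single operator to each direction:
\[
P_q=\E_qU_q+(\Id-\E_q)U_q^{-1}.
\]
For $n\geq0$, \eqref{eq:H} gives $\E_qU_q^n=\E_qU_q^n\E_q$ and $(\Id-\E_q)U_q^{-n}=(\Id-\E_q)U_q^{-n}(\Id-\E_q)$. Hence $P_q$ is the orthogonal direct sum of a contraction of the range of $\E_q$ and a contraction of its kernel, and
\begin{equation}\label{eq:powers}
P_q^n=\E_qU_q^n+(\Id-\E_q)U_q^{-n},\qquad n\geq0.
\end{equation}
The $P_q$ are therefore commuting contractions of $\el^2$. We put
\[
P^{\gr i}=\prod_{q=1}^dP_q^{i_q},\qquad
V_{\gr n}=\sum_{\gr 0\imd\gr i\imd\gr n-\gr 1}P^{\gr i},\qquad
\Delta_{\gr n}=\prod_{q=1}^d(\Id-P_q^{n_q})=\Delta_{\gr 1}V_{\gr n}.
\]
By \eqref{eq:product}, Definition~\ref{def:PE} is the expanded form of
\[
P_E^{\gr i}=\prod_{q\notin E}\E_qU_q^{i_q}\prod_{q\in E}(\Id-\E_q)U_q^{-i_q}=P_E^{\gr 0}P^{\gr i}=P^{\gr i}P_E^{\gr 0}.
\]
The $P_E^{\gr 0}$ are mutually orthogonal projections with sum $\Id$, so
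\begin{equation}\label{eq:v}
\sum_{E\subset[d]}P_E^{\gr i}=P^{\gr i}\qquad\text{and}\qquad v_{\gr n}(f)=\norm{V_{\gr n}f}.
\end{equation}

Gordin's decomposition takes the form
\[
\Id-P_q=D_q+(\Id-U_q)G_q,\qquad D_q=\pi^{(q)}(\Id+U_q^{-1}),\quad G_q=\E_{q,-1}-(\Id-\E_{q,-1})U_q^{-1},
\]
as one checks using $U_qG_q=\E_qU_q-\Id+\E_q$. Multiplying over $q$, we get for $g\in\el^2$
\begin{equation}\label{eq:Gordin}
\Delta_{\gr 1}g=\sum_{J\subset[d]}\nabla_Jm_J,\qquad
m_J=\prod_{q\in J}G_q\prod_{q\notin J}D_q\,g\in\M_J,\qquad\norm{m_J}\leq4^d\norm g.
\end{equation}

\subsubsection{Intermediate steps}

\begin{Lemma}\label{lem:cob}
If $u\in\M_J$, then $\norm{\nabla_Ju}_*\leq C\norm u$. If moreover $J\neq\emptyset$, then $\norm{\nabla_Ju}_+=0$.
\end{Lemma}

\begin{proof}
Let $p\in\{2,4\}$ and $u\in\M_J\cap\el^p$. Write $S_{q,i}=\sum_{l=0}^{i-1}U_q^l$ and
\[
Y=\max_{\gr 1\imd\gr i\imd\gr N}\Bigl|\prod_{q\notin J}S_{q,i_q}u\Bigr|.
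\]
In each variable $i_q$, $q\notin J$, the function inside the modulus is a martingale for the filtration $(T_q^{1-i_q}\mathcal G_q)_{i_q\geq1}$. The maximum of the modulus over the other variables is thus a submartingale. Following Cairoli \cite{Ca}, we remove the maxima one at a time by Doob's inequality. We then remove the sums one at a time by Burkholder's inequality, and obtain $\norm Y_p\leq C\norm u_p\prod_{q\notin J}N_q^{1/2}$.

Since $S_{q,i}(\Id-U_q)=\Id-U_q^i$, we have $M_{\gr N}(\nabla_Ju)\leq2^{\abs J}\max_{\gr 0\imd\gr j\imd\gr N\cdot\gr 1_J}U^{\gr j}Y$. Bounding the maximum of the $p$th powers by their sum gives
\[
\norm{M_{\gr N}(\nabla_Ju)}_p\leq C\norm u_p\prod_{q\in J}N_q^{1/p}\prod_{q\notin J}N_q^{1/2}.
\]
The case $p=2$ is the first assertion. The case $p=4$ gives the second one for bounded $u$. For general $u\in\M_J$, the functions $\prod_{q\notin J}\pi^{(q)}(u\,1_{\{\abs u\leq R\}})$ are bounded, belong to $\M_J$ and tend to $u$ in $\el^2$ as $R\to+\infty$. We conclude by the first assertion.
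\end{proof}

The following lemma is the key estimate.

\begin{Lemma}\label{lem:key}
For $g\in\el^2$ and $\gr n\smd\gr 1$, we have $\Delta_{\gr n}g\in\A$ and $\norm{\Delta_{\gr n}g}_*\leq C\abs{\gr n}^{1/2}\norm g$.
\end{Lemma}

\begin{proof}
By \eqref{eq:Gordin} and Lemma~\ref{lem:cob}, $\norm{\Delta_{\gr 1}g-m_\emptyset}_+=0$ and
\begin{equation}\label{eq:one}
\norm{\Delta_{\gr 1}g}_*\leq C\norm g.
\end{equation}
So the range of $\Delta_{\gr 1}$, which contains that of $\Delta_{\gr n}$, lies in $\A$.

Now replace each $T_q$ by $T_q^{n_q}$, keeping the same $\E_q$, and denote the corresponding maxima by $\widetilde M$. Property \eqref{eq:H}, which is all that the proof of \eqref{eq:one} uses, is preserved. By \eqref{eq:powers}, $P_q$ is replaced by $P_q^{n_q}$. Hence \eqref{eq:one} becomes
\[
\lVert\widetilde M_{\gr K}(\Delta_{\gr n}g)\rVert\leq C\abs{\gr K}^{1/2}\norm g,\qquad\gr K\smd\gr 1.
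\]
Given $\gr N$, take $K_q=\lceil N_q/n_q\rceil$. Sorting the indices of a partial sum by their residue $\gr r$ modulo $\gr n$, we get for any function $h$
\begin{equation}\label{eq:residues}
M_{\gr N}(h)\leq\sum_{\gr 0\imd\gr r\imd(\gr n\wedge\gr N)-\gr 1}U^{\gr r}\widetilde M_{\gr K}(h).
\end{equation}
Therefore $\norm{M_{\gr N}(\Delta_{\gr n}g)}\leq C\abs{\gr n\wedge\gr N}\abs{\gr K}^{1/2}\norm g$. It remains to note that
\[
(n_q\wedge N_q)^2K_q\leq(n_q\wedge N_q)(n_q+N_q)\leq2n_qN_q.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:closed}
Let $f\in\el^2$ and let $(f_k)$ be a sequence in $\A$.
\begin{enumerate}
\item If $\norm{f-f_k}_+\to0$, then $f\in\A$.
\item If $f=\sum_kf_k$ in $\el^2$ and $\sum_k\norm{f_k}_*<+\infty$, then $f\in\A$ and $\norm f_*\leq\sum_k\norm{f_k}_*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose $m_k\in\M_\emptyset$ with $\norm{f_k-m_k}_+=0$. The translates of an element of $\M_\emptyset$ are orthogonal, so $\norm{m_k-m_l}\leq\norm{m_k-m_l}_+=\norm{f_k-f_l}_+$. Thus $(m_k)$ converges in $\el^2$ to some $m\in\M_\emptyset$. By Lemma~\ref{lem:cob}, $\norm{f-m}_+\leq\norm{f-f_k}_++C\norm{m_k-m}\to0$.

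(2) For fixed $\gr N$, the seminorm $\norm{M_{\gr N}(\cdot)}$ is continuous on $\el^2$. Hence $\lVert f-\sum_{k<l}f_k\rVert_*\leq\sum_{k\geq l}\norm{f_k}_*$ for every $l$. This contains the stated bound and allows us to apply (1) to the partial sums.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decomposition}}

Suppose that $\sup_{\gr n}\norm{V_{\gr n}f}<+\infty$. As in \cite{G18}, we use Browder's argument \cite{Br}. The functions $g_k=k^{-d}\sum_{\gr 1\imd\gr n\imd k\gr 1}V_{\gr n}f$ are bounded in $\el^2$, and
\begin{equation}\label{eq:gk}
\Delta_{\gr 1}g_k=\frac1{k^d}\sum_{\gr 1\imd\gr n\imd k\gr 1}\Delta_{\gr n}f=\prod_{q=1}^d\Bigl(\Id-\frac1k\sum_{l=1}^kP_q^l\Bigr)f.
\end{equation}
This tends to $f$, because the sums $\sum_{l=1}^kP_q^lf$ are bounded in $\el^2$. A weak limit point $g$ of $(g_k)$ thus satisfies $f=\Delta_{\gr 1}g$, and \eqref{eq:Gordin} is the required decomposition.

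Conversely, \eqref{eq:H} gives $P_q\pi^{(q)}=0$, and by \eqref{eq:powers},
\[
\sum_{l=0}^{n-1}P_q^l(\Id-U_q)=\E_q(\Id-U_q^n)+(\Id-\E_q)(U_q^{1-n}-U_q).
\]
Hence $\norm{V_{\gr n}\nabla_Jm_J}\leq4^{\abs J}\norm{m_J}$ for all $m_J\in\M_J$ and all $\gr n$.\qed

\subsection{Proof of Theorem~\ref{thm:sufficient}}

Since $P_E^{\gr i}=P^{\gr i}P_E^{\gr 0}=P_E^{\gr 0}P^{\gr i}$ and $\sum_EP_E^{\gr 0}=\Id$, the function $B_k(f)$ is the one displayed in \eqref{eq:gk}. It belongs to $\A$ by Lemma~\ref{lem:key}, and Lemma~\ref{lem:closed}(1) gives the first assertion. The second follows by expanding the product in \eqref{eq:gk}, which shows that $B_k(f)-f$ is a signed sum of the normalized sums occurring in \eqref{eq:easier}.\qed

\begin{Remark}\label{rem:L2}
Let $d=2$, let $(U^{\gr i}e)$ be i.i.d.\ and centered with $e\in\el^1\setminus\el^2$, and take the natural filtration. For $f=U_1^{-1}e-U_2^{-1}e$ we have $P_1f=e=-P_2f$ and $P_qe=0$, so $B_k(f)=f$ for all $k$. If $\norm{f-m}_+=0$ for an orthomartingale difference $m$, then $f-m\in\el^2$. This gives $e=P_1(f-m)\in\el^2$, a contradiction.
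\end{Remark}

\subsection{Proofs under projective conditions}

\subsubsection{Hannan's condition}

\begin{proof}[Proof of Theorem~\ref{thm:Hannan}]
Write $\pi_{\gr j}f=U^{\gr j}m_{\gr j}$ with $m_{\gr j}\in\M_\emptyset$. The difference $\pi_{\gr j}f-m_{\gr j}$ is a finite sum of terms $\pm U^{\gr i}(\Id-U_q)m_{\gr j}$. Lemma~\ref{lem:cob} thus gives $\pi_{\gr j}f\in\A$, and also $\norm{\pi_{\gr j}f}_*\leq C\norm{\pi_{\gr j}f}$. Apply Lemma~\ref{lem:closed}(2).
\end{proof}

\subsubsection{Maxwell and Woodroofe condition}\label{sub:MW}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
Since the $P_q$ are commuting contractions, $v_{\gr n}(f)=\norm{V_{\gr n}f}$ is subadditive in each coordinate of $\gr n$. A nonnegative subadditive sequence with $a_0=0$ satisfies $na_n\leq\sum_{j=1}^n(a_j+a_{n-j})\leq2\sum_{j=1}^na_j$. We apply this in each coordinate and use $\sum_{n\in\D,\,n\geq j}n^{-3/2}\leq2j^{-3/2}$. For every $\gr N$, this gives
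\begin{equation}\label{eq:dyadic}
\sum_{\substack{\gr n\in\D^d\\\gr n\imd\gr N}}\frac{v_{\gr n}(f)}{\abs{\gr n}^{1/2}}
\leq\sum_{\substack{\gr n\in\D^d\\\gr n\imd\gr N}}\frac{2^d}{\abs{\gr n}^{3/2}}\sum_{\gr 1\imd\gr j\imd\gr n}v_{\gr j}(f)
\leq4^d\sum_{\gr 1\imd\gr j\imd\gr N}\frac{v_{\gr j}(f)}{\abs{\gr j}^{3/2}}.
\end{equation}
By \eqref{eq:MW}, the sum $\sigma=\sum_{\gr n\in\D^d}\abs{\gr n}^{-1/2}v_{\gr n}(f)$ is therefore finite.

The contractions $A_{q,n}=n^{-1}\sum_{l=0}^{n-1}P_q^l$ satisfy $A_{q,1}=\Id$ and $A_{q,n}-A_{q,2n}=\frac12(\Id-P_q^n)A_{q,n}$. Hence
\begin{equation}\label{eq:telescope}
\Id-A_{q,N}=\sum_{n\in\D,\ n<N}\tfrac12(\Id-P_q^n)A_{q,n},\qquad N\in\D.
\end{equation}
Multiplying over $q$, we obtain
\[
\prod_{q=1}^d(\Id-A_{q,N})f=\sum_{\gr n\in\D^d,\ \max_qn_q<N}f_{\gr n},\qquad\text{where }f_{\gr n}=\frac{\Delta_{\gr n}V_{\gr n}f}{2^d\abs{\gr n}}.
\]
As $N\to+\infty$ in $\D$, the left-hand side tends to $f$ in $\el^2$, because $\norm{A_{q,N}f}\leq\sigma N^{-1/2}$ for each $q$. By Lemma~\ref{lem:key}, each $f_{\gr n}$ belongs to $\A$ and $\sum_{\gr n\in\D^d}\norm{f_{\gr n}}_*\leq C\sigma$. In particular the series $\sum_{\gr n\in\D^d}f_{\gr n}$ converges absolutely in $\el^2$, and its sum is $f$. Lemma~\ref{lem:closed}(2) gives $f\in\A$ and $\norm f_*\leq C\sigma$. Together with \eqref{eq:dyadic}, this proves the theorem.
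\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
In \eqref{eq:telescope} with $N=N_q$, move $A_{q,N_q}$ to the right-hand side and multiply over $q$. With $L=L(\gr n)=\{q:n_q<N_q\}$, this gives
\[
f=\sum_{\gr n\in\D^d,\ \gr n\imd\gr N}\frac{h_{\gr n}}{2^{\abs L}\abs{\gr n}},\qquad h_{\gr n}=\prod_{q\in L}(\Id-P_q^{n_q})V_{\gr n}f.
\]
Apply \eqref{eq:residues} to $h_{\gr n}$. Here $K_q=N_q/n_q$ equals $1$ for $q\notin L$, so $\widetilde M_{\gr K}$ involves only the maps $T_q^{n_q}$, $q\in L$. These maps and the $\E_q$, $q\in L$, satisfy \eqref{eq:H}. Thus \eqref{eq:one} in dimension $\abs L$ gives $\lVert\widetilde M_{\gr K}(h_{\gr n})\rVert\leq C\abs{\gr K}^{1/2}v_{\gr n}(f)$, a bound which is trivial if $L=\emptyset$. Hence $\norm{M_{\gr N}(h_{\gr n})}\leq C\abs{\gr n}^{1/2}\abs{\gr N}^{1/2}v_{\gr n}(f)$. Summing over $\gr n$ proves the first inequality, and the second is \eqref{eq:dyadic}.
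\end{proof}

\end{document}
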